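\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb R)}

\title{Untwisted surfaces of infinite genus and classical Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of a theorem of Basmajian and Matsuzaki: a Riemann surface of infinite genus without planar ends is topologically uniformized by a classical Schottky group, and quasiconformally so if it has a bounded pants decomposition. We first show, by means of one Riemann map, that a surface glued from pairs of pants without twisting is conformally uniformized by a classical Schottky group. We next remove the twists of a bounded pants decomposition by a shear in each collar. The group obtained is always Fuchsian.
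\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec: intro}

In this paper, we revisit the uniformization of infinite genus surfaces by classical Schottky groups, due to Basmajian and Matsuzaki \cite{BM}. When infinitely many circles are paired by M\"obius transformations, the region outside the circles may fail to be a fundamental domain, and the limit set may contain a continuum. Both failures are excluded by definition in \cite{BM}, so a proof of uniformization has to rule them out. We begin by recalling that definition in the case of circles.

A family $\mathcal C=\{C_i,C_i'\}_{i\in\mathbb N}$ of pairwise disjoint circles in $\Chat$ is an \emph{admissible configuration} if
\begin{itemize}
\item some point $z_0$ lies on the same side of each circle as all the remaining circles, and
\item each point on one of the circles has a neighborhood that misses the others.
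\end{itemize}
For $C\in\mathcal C$, the open disc bounded by $C$ that contains $z_0$ is $\Ext(C)$, and the opposite one is $\Int(C)$. We put $\Ext(\mathcal C)=\bigcap_{C\in\mathcal C}\Ext(C)$ and write $\Ext(\mathcal C)^\circ$ for its interior.

\begin{definition}\label{def: Schottky}
Let $\mathcal C$ be admissible, and let $G$ be a Kleinian group generated by elements $g_i$ with $g_i(\Ext(C_i))=\Int(C_i')$. We call $G$ a \emph{classical Schottky group} if $\Ext(\mathcal C)^\circ$ is a fundamental domain and the limit set $\Lambda(G)$ is totally disconnected.
\end{definition}

Our goal is the following theorem, where $\Omega(G)=\Chat\setminus\Lambda(G)$. Apart from its last sentence, it is Theorem B of \cite{BM}.

\vskip10pt
\noindent{\bf Theorem A} (Theorems \ref{thm: qc} and \ref{thm: top}){\bf .}
{\it Every Riemann surface $R$ of infinite genus without planar ends is homeomorphic to $\Omega(G)/G$ for some classical Schottky group $G$. If $R$ has a pants decomposition whose cuff lengths are bounded by $L$, then $G$ can be chosen so that the homeomorphism is quasiconformal. In both cases we may take $G<\PSL$, and in the second the dilatation is bounded in terms of $L$ alone.}
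\vskip10pt

We deduce it from a conformal statement that needs no bound on lengths. A pants decomposition is \emph{untwisted} if the seams of adjacent pairs of pants match up along every cuff (Definition \ref{def: untwisted}).

\vskip10pt
\noindent{\bf Theorem B} (Theorem \ref{thm: conformal}){\bf .}
{\it A Riemann surface of infinite genus without planar ends that has an untwisted pants decomposition is conformally equivalent to $\Omega(G)/G$ for a classical Schottky group $G<\PSL$.}
\vskip10pt

In \cite{BM} the two parts of Theorem A have separate proofs. The topological part uses the classification of surfaces \cite{R}. For the quasiconformal part, the surface is cut open and mapped onto an infinitely connected circle domain, using results of Maitani and Taniguchi \cite{MT} and of He and Schramm \cite{HS}. The Gr\"otzsch and Koebe theorems then show that the gluing maps can be replaced by M\"obius transformations with bounded distortion, and a second theorem of \cite{MT} controls the limit set and the fundamental domain. More recently, Hidalgo \cite{H} obtained a conformal retrosection theorem for surfaces of the first kind. His groups are defined by Jordan curves and their limit sets are not required to be totally disconnected, so that result does not give Theorem A.

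Here we deform first and uniformize afterwards. An untwisted surface is the double of a bordered surface whose universal cover is a convex subset of the hyperbolic plane. A Riemann map of this convex set onto a half-plane makes the covering group M\"obius. The circles are then simply drawn, orthogonal to the real line, through the endpoints of the lifted half-cuffs. Circle domain theorems, distortion theorems, moduli and the classification of surfaces are not needed. The only dilatation we compute is that of a shear.

The ingredients have a history. The model for Theorem B is the result, attributed to Koebe, that a closed surface with an anticonformal involution having fixed points is uniformized by a classical Schottky group (see \cite[Sect.~3]{H}, and compare Button \cite{But}). Lemma \ref{lem: untwist} is the usual Fenchel--Nielsen deformation \cite{W}, treated in infinite type in \cite{ALPSS}. Untwisting an infinite surface and splitting it into two mirror halves is a device from the type problem; see Pandazis and \v Sari\'c \cite{PS} and Pandazis \cite{Pa}. Our contribution is to show that together these ideas give Theorem A.

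\vskip10pt
\noindent{\bf Plan of the paper:} In section \ref{sec: basics} we list the classical facts we use and define untwisted surfaces. In section \ref{sec: chords} we construct the group and its circles, and in section \ref{sec: uniformization I} we prove Theorem B. Finally, in section \ref{sec: uniformization II} we remove the twists and deduce Theorem A.

\section{Definitions and basics}\label{sec: basics}

We write $\Delta$ for the Poincar\'e disc, $\mathbb H$ for the upper half-plane, and $\Rhat=\mathbb R\cup\{\infty\}$. The limit set of a discrete group $G<\PSL$ is the accumulation set of any orbit in $\mathbb H$. A \emph{fundamental domain} for $G$ is an open set $F\subset\Omega(G)$ such that each orbit in $\Omega(G)$ meets $F$ at most once and meets $\overline F$ at least once. An end of a surface is \emph{planar} if one of its neighborhoods embeds in the plane.

Our Riemann surfaces carry their complete hyperbolic metrics. A \emph{pants decomposition} is a locally finite family of disjoint simple closed geodesics, the \emph{cuffs}, that cuts the surface into compact pairs of pants. (A cusp is a planar end, so cusps do not occur here.) The decomposition is \emph{bounded} if the cuff lengths have a finite upper bound.

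We use three classical facts. For the first two see \cite[Ch.~3 and 4]{Bus} or \cite[Sect.~2]{ALPSS}, and for the third see \cite[Th.~2.6]{Po}.

\begin{enumerate}
\item[(F1)] Hyperbolic pairs of pants exist with any three positive boundary lengths. The \emph{seams}, that is, the common perpendiculars of the boundary geodesics, cut a pair of pants into two right-angled hexagons. These are exchanged by an isometric reflection fixing the seams pointwise. In particular, the seams bisect each boundary geodesic.
\item[(F2)] (Collar lemma.) For each $L$ there is $w>0$ such that, in any pair of pants with boundary lengths at most $L$, the closed $w$-neighborhoods of the boundary geodesics are disjoint annuli. On each of them the metric is $d\rho^2+\cosh^2\!\rho\,dt^2$, where $\rho\in[0,w]$ is the distance to the geodesic and $t$ is arc length along it.
\item[(F3)] (Riemann, Carath\'eodory.) A closed Jordan domain admits a homeomorphism onto $\mathbb H\cup\Rhat$ that is conformal in the interior.
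\end{enumerate}

By (F2), a surface without boundary glued from pairs of pants with cuff lengths at most $L$ is complete. Indeed, a divergent path meets infinitely many cuffs, and distinct cuffs are at least $2w$ apart.

\begin{definition}\label{def: untwisted}
Color one hexagon of each pair of pants white and the other black. Each cuff then has a white half as seen from each of its two sides. The decomposition is \emph{untwisted} if, for some such coloring, the two white halves of every cuff coincide.
\end{definition}

Suppose $R$ has an untwisted decomposition, and let $X$ be the union of the closed white hexagons. It is connected because $R$ is. The reflections in (F1) agree along the cuffs, so they define an anticonformal involution $\sigma$ of $R$. Each seam continues straight across a cuff into a seam, so the boundary $\partial X$ is a locally finite union of disjoint complete geodesics. The involution $\sigma$ fixes $\partial X$ pointwise and exchanges $X\setminus\partial X$ with $R\setminus X$.

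\section{Chords and nested discs}\label{sec: chords}

In this section and the next, $R$ has an untwisted pants decomposition, and $X$ and $\sigma$ are as above.

Let $\pi:\Delta\to R$ be a holomorphic universal covering such that $0$ is interior to a lift $Q_0$ of a white hexagon. Let $N$ be the component of $\pi^{-1}(X)$ containing $0$, and let $\Gamma$ be its stabilizer in the covering group. Then $\pi$ identifies $N/\Gamma$ with $X$. Since $N$ is bounded by disjoint complete geodesics, it is convex. Its Euclidean closure $\overline N$ is therefore a closed Jordan domain: in the Klein model it is a compact convex set with interior points. Put $N_\infty=\overline N\cap\partial\Delta$.

By (F3) there is a homeomorphism
\[
\varphi:\overline N\to\mathbb H\cup\Rhat
\]
that is conformal in the interior. We normalize it to send the midpoint of a seam of $Q_0$ to $\infty$, and we set
\[
G=\varphi\,\Gamma\varphi^{-1},\qquad \Lambda=\varphi(N_\infty).
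\]
The elements of $G$ are conformal automorphisms of $\mathbb H$, and $G$ acts properly discontinuously there. So $G$ is a discrete subgroup of $\PSL$. By continuity, the conjugacy holds on the boundary as well. The set $\Lambda$ is a compact subset of $\mathbb R$.

The lifts of the white hexagons tile $N$. Their sides alternate between lifts of seams, which lie on the boundary of $N$, and lifts of white half-cuffs, which we call \emph{chords}. The chords are pairwise disjoint. The complete geodesic through a chord $s$ crosses the boundary of $N$ at right angles at both ends of $s$. Hence it meets $\overline N$ only in $s$, and it divides $\overline N$ into two closed pieces. We define:
\begin{itemize}
\item $A(s)$, the piece that does not contain $0$;
\item $B(s)$, the closed Euclidean disc whose diameter is the compact interval $\varphi(A(s))\cap\mathbb R$;
\item $C(s)$, the boundary of $B(s)$.
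\end{itemize}
Thus $C(s)$ is the circle orthogonal to $\mathbb R$ through the images of the endpoints of $s$. It follows that $\varphi h\varphi^{-1}$ maps $C(s)$ onto $C(h(s))$ for $h\in\Gamma$. Also, if $A(s)$ and $A(t)$ are disjoint, then so are the corresponding intervals, and hence so are $B(s)$ and $B(t)$.

\begin{lem}\label{lem: discs}
The following hold.
\begin{enumerate}
\item Each disc $B(s)$ meets $\Lambda$, but its boundary $C(s)$ does not.
\item For each $\varepsilon>0$, the Euclidean diameters of $A(s)$ and $B(s)$ are less than $\varepsilon$ for all but finitely many chords $s$.
\item Each point of $N_\infty$ lies in $A(s)$ for infinitely many chords $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The piece $A(s)$ contains half of a boundary geodesic of $N$, and hence a point of $N_\infty$. The endpoints of $s$ lie in $\Delta$, so their images are not in $\Lambda$.

(2) Distinct chords lie on distinct lifts of cuffs, and these lifts are locally finite in $\Delta$. So only finitely many of them come within a given hyperbolic distance of $0$. A half-plane far from $0$ has small Euclidean diameter, which proves the statement for $A(s)$. The sets $A(s)$ all avoid a fixed neighborhood of $\varphi^{-1}(\infty)$, and outside it $\varphi$ is uniformly continuous. This proves the statement for $B(s)$.

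(3) The geodesic ray from $0$ to $x\in N_\infty$ lies in $N$ by convexity. The hexagons are compact, so the ray crosses infinitely many chords $s$. It crosses each only once, and therefore $x\in A(s)$.
\end{proof}

\begin{cor}\label{cor: locally finite}
The set $\Lambda$ is totally disconnected, and each point of $\Chat\setminus\Lambda$ has a neighborhood meeting only finitely many of the discs $B(s)$.
\end{cor}

\begin{proof}
Let $x,y\in\Lambda$ be distinct. By (2) and (3), some $B(s)$ contains $x$ but not $y$. By (1), the circle $C(s)$ separates them and misses $\Lambda$. A point outside $\Lambda$ has a neighborhood at positive distance from $\Lambda$, and by (1) and (2) this neighborhood meets only finitely many discs.
\end{proof}

\section{Classical Schottky uniformization I: Conformal uniformization}\label{sec: uniformization I}

We now select the configuration from among the circles $C(s)$.

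\begin{thm}\label{thm: conformal}
Let $R$ have infinite genus, no planar ends, and an untwisted pants decomposition. Then the group $G<\PSL$ of section \ref{sec: chords} is a classical Schottky group, and $\Omega(G)/G$ is conformally equivalent to $R$.
\end{thm}

\begin{proof}
\emph{The configuration.} The dual graph of the decomposition has a vertex for each pair of pants and an edge for each cuff. Choose a spanning tree $T$. Cutting $R$ along the cuffs that are not in $T$ leaves a surface $R'$ glued from pairs of pants in the pattern of a tree, so $R'$ is planar. Since $R$ has infinite genus, there are infinitely many such cuffs $\gamma_1,\gamma_2,\dots$.

The chords lying over the $\gamma_i$ cut $N$ into closed pieces. Let $D$ be the one containing $Q_0$. As $T$ is a spanning tree, $D$ contains exactly one lift of each white hexagon. Hence every piece is $h(D)$ for exactly one $h\in\Gamma$. The two sides of $\gamma_i$ give two chords $s_i,s_i'$ bounding $D$. The element $h_i\in\Gamma$ with $h_i(s_i)=s_i'$ carries $D$ to the piece across $s_i'$. So the pieces adjacent to $D$ are the $h_i^{\pm1}(D)$, and the $h_i$ generate $\Gamma$ because $N$ is connected. Put
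\[
C_i=C(s_i),\qquad C_i'=C(s_i'),\qquad g_i=\varphi h_i\varphi^{-1}.
\]

The sets $A(s_i)$, $A(s_i')$ $(i\in\mathbb N)$ are pairwise disjoint, and hence so are the closed discs $B(s_i)$, $B(s_i')$. Their boundaries miss $\Lambda$, so Corollary \ref{cor: locally finite} shows that $\mathcal C=\{C_i,C_i'\}_{i\in\mathbb N}$ is admissible, with $z_0=\infty$. Moreover, $h_i$ maps $\overline N\setminus A(s_i)$ onto $A(s_i')\setminus s_i'$. Therefore $g_i$ maps $\Rhat\cap\Ext(C_i)$ onto $\Rhat\cap\Int(C_i')$. Since it maps $C_i$ onto $C_i'$, we get $g_i(\Ext(C_i))=\Int(C_i')$.

\medskip
\emph{The limit set.} The absence of planar ends enters through the following claim.

\smallskip
\noindent{\bf Claim.} Every $A(s)$ contains a point of the orbit $\Gamma(0)$.
\smallskip

If $A(s)$ contains a chord $t$ lying over some $\gamma_i$, then it contains the translate of $D$ adjacent to $t$ on the side away from $0$, and we are done. Otherwise the infinitely many hexagons in $A(s)$ belong to a single translate of $D$, so they project to distinct white hexagons. The corresponding pairs of pants form a closed non-compact subsurface of $R$ bounded by one cuff, the one under $s$. This subsurface lies in the planar surface $R'$. So $R$ has a planar end, a contradiction. The claim follows.

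By the claim and parts (2) and (3) of Lemma \ref{lem: discs}, the orbit $\Gamma(0)$ accumulates at every point of $N_\infty$. It accumulates nowhere else, being a subset of $N$ with no accumulation point in $\Delta$. Applying $\varphi$ gives $\Lambda(G)=\Lambda$, which is totally disconnected by Corollary \ref{cor: locally finite}.

\medskip
\emph{The fundamental domain.} Let $F=\Ext(\mathcal C)^\circ$. Put $U_a=\Int(C_i')$ for $a=g_i$, and $U_a=\Int(C_i)$ for $a=g_i^{-1}$. Then $a$ maps the complement of $\overline{U}_{a^{-1}}$ onto $U_a$. By induction, a non-empty reduced word $a_1\cdots a_n$ maps $F$ into $U_{a_1}$. Thus the open set $F$ is disjoint from its other translates. So it lies in $\Omega(G)$ and meets each orbit at most once.

Let $z\in\Omega(G)$, and suppose that its whole orbit lies in $\bigcup_a U_a$. Choose $a_1$ with $z\in U_{a_1}$, then $a_2$ with $a_1^{-1}(z)\in U_{a_2}$, and so on. We have $a_{n+1}\ne a_n^{-1}$, because $a_n^{-1}(U_{a_n})$ misses $U_{a_n^{-1}}$. Hence the closed discs
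\[
a_1\cdots a_{n-1}(\overline{U}_{a_n}),\qquad n=1,2,\dots,
\]
are strictly decreasing and contain $z$. Each omits $\infty$ and is bounded by a circle $C(s)$, so it equals $B(s)$. This contradicts Corollary \ref{cor: locally finite}. Therefore the orbit of $z$ contains a point $z'$ outside every $U_a$. By the same corollary, a small neighborhood of $z'$ meets at most one of the disjoint closed discs $\overline U_a$, and so $z'\in\overline F$. Thus $F$ is a fundamental domain and $G$ is a classical Schottky group.

\medskip
\emph{The quotient.} Since $\varphi(N)=(\mathbb H\cup\Rhat)\setminus\Lambda$, we can define $p:\Omega(G)\to R$ by
\[
p(z)=\begin{cases}
\pi(\varphi^{-1}(z)) & \text{if } z\in\varphi(N),\\
\sigma(\pi(\varphi^{-1}(\bar z))) & \text{if } \bar z\in\varphi(N).
\end{cases}
\]
The formulas agree on $\Rhat\setminus\Lambda$ because $\sigma$ fixes $\partial X$. So $p$ is continuous. It is holomorphic off $\Rhat$, and hence everywhere by Morera's theorem. It maps $\mathbb H$, $\Rhat\setminus\Lambda$ and the lower half-plane onto $X\setminus\partial X$, $\partial X$ and $R\setminus X$, respectively. Its fibers are exactly the $G$-orbits, since $X=N/\Gamma$ and $G$ commutes with complex conjugation. Therefore $p$ induces a holomorphic bijection $\Omega(G)/G\to R$.
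\end{proof}

\section{Classical Schottky uniformization II: Quasiconformal and topological uniformization}\label{sec: uniformization II}

It remains to reduce to the untwisted case. This is where the bound on the cuff lengths is used.

\begin{lem}\label{lem: untwist}
If $R$ has a pants decomposition with cuff lengths at most $L$, then there is a $K$-quasiconformal homeomorphism from $R$ onto a surface $R_0$ with an untwisted pants decomposition, where $K$ depends only on $L$.
\end{lem}

\begin{proof}
Color the hexagons arbitrarily. Take $w$ as in (F2), and use coordinates $(\rho,t)$ about each cuff, where now $\rho\in[-w,w]$ is the signed distance to the cuff. The two white halves of the cuff have equal length. So the one seen from $\rho>0$ is the image of the other under a rotation $t\mapsto t+\theta$, where $\theta$ depends on the cuff and $|\theta|\le L/2$.

Cut $R$ along all cuffs, and glue the point $(0,t)$ of the negative side to the point $(0,t+\theta)$ of the positive side. The resulting hyperbolic surface $R_0$ is complete, as noted in section \ref{sec: basics}, and its pants decomposition is untwisted. Define $f:R\to R_0$ on the positive half of each collar by
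\[
f(\rho,t)=\bigl(\rho,\ t+\theta\,(1-\rho/w)\bigr),\qquad 0\le\rho\le w,
\]
and as the identity on the rest of each pair of pants. This respects the gluings and is a piecewise smooth homeomorphism. On a positive half-collar, its differential in the orthonormal frame $(\partial_\rho,\ \partial_t/\cosh\rho)$ is the shear
\[
\begin{pmatrix}1&0\\ -(\theta/w)\cosh\rho&1\end{pmatrix}.
\]
This matrix has determinant $1$ and norm at most $M=1+(L/2w)\cosh w$. Hence $f$ is $M^2$-quasiconformal.
\end{proof}

\begin{thm}\label{thm: qc}
Let $R$ have infinite genus, no planar ends, and a pants decomposition with cuff lengths at most $L$. Then there are a classical Schottky group $G<\PSL$ and a $K$-quasiconformal homeomorphism $R\to\Omega(G)/G$, where $K$ depends only on $L$.
\end{thm}

\begin{proof}
The surface $R_0$ of Lemma \ref{lem: untwist} is homeomorphic to $R$, so Theorem \ref{thm: conformal} applies to it.
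\end{proof}

\begin{thm}\label{thm: top}
Every Riemann surface $R$ of infinite genus without planar ends is homeomorphic to $\Omega(G)/G$ for a classical Schottky group $G<\PSL$.
\end{thm}

\begin{proof}
We recall why $R$ has a topological pants decomposition. Exhaust $R$ by compact connected subsurfaces $S_n$, each in the interior of the next, such that no component of $R\setminus S_n$ is relatively compact. Each of the finitely many components $V$ of $R\setminus S_n$ is a neighborhood of an end, so it has positive genus. After passing to a subsequence, $S_1$ and all the surfaces $\overline V\cap S_{n+1}$ are connected and of positive genus. They have boundary, so their Euler characteristics are negative, and each splits into finitely many pairs of pants.

Give each pair of pants the hyperbolic metric with boundary lengths $1$, and glue by isometries. The result is a complete hyperbolic surface homeomorphic to $R$ with a bounded pants decomposition. Now apply Theorem \ref{thm: qc}.
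\end{proof}

This completes the proof of Theorem A. The constructions in \cite{BM} have two further features, which are used there for handlebodies and for uniqueness. They are not part of Theorem A, but our groups have them too.

\begin{rem}
We can arrange that the diameter of $C_i\cup C_i'$ tends to $0$, which implies condition $(\ast)$ of \cite{BM}. Every countable connected graph has a \emph{normal} spanning tree, that is, a rooted one in which the endpoints of each edge of the graph are comparable in the tree order \cite[Sect.~8.2]{D}. Take such a tree for $T$, and choose $Q_0$ over its root. Of the hexagons of $D$ containing $s_i$ and $s_i'$, let $Q$ be the one nearer to $Q_0$. If $Q\neq Q_0$ and $t$ is the chord of $Q$ facing $Q_0$, then $C_i\cup C_i'\subset B(t)$. Each hexagon serves as $Q$ for at most three indices $i$, so Lemma \ref{lem: discs} (2) applies.
\end{rem}

\begin{rem}
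For the group of Theorem \ref{thm: qc}, every conformal embedding of $\Omega(G)$ in $\Chat$ is a M\"obius transformation. For each chord $s$, the map $p$ sends the union of $\varphi(s)$ and its mirror image bijectively onto a cuff. So the collars lift to disjoint annuli whose moduli are bounded below. These are nested like the sets $A(s)$, in finite generations, and $\Lambda$ consists of the points surrounded by an annulus of every generation. When the sum of the moduli diverges along every nested sequence, such a set has absolute area zero \cite[Th.~2.16]{Mc}. The complement of a set of absolute area zero has only M\"obius conformal embeddings \cite{AB}.
\end{rem}

\end{document}
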